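\documentclass[reqno,11pt,a4paper,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}

\title{Explosive Percolation in the Half-Restricted Process via Markov's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The giant component of the Erd\H os--R\'enyi process emerges continuously, and
by a theorem of Riordan and Warnke the same is true in every Achlioptas process.
Panagiotou, Sp\"ohel, Steger and Thomas showed that the transition becomes
discontinuous if one endpoint of each new edge has to come from the $\beta n$
vertices in the smallest components, where $0<\beta<1$. We give a short proof of
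their theorem in its full range of parameters. It consists of two estimates of
expected values, each followed by Markov's inequality. The first rests on an
identity for rising factorials, and the second on the sum $1+2+\dots+m$.
\end{abstract}

\maketitle

\section{Introduction}

The study of phase transitions in random graphs goes back to Erd\H os and
R\'enyi \cite{ER}. Start with $n$ isolated vertices, insert uniformly random new
edges one at a time, and let $G_{n,m}$ be the graph with $m$ edges obtained in
this way. We write $L_1(G)$ for the number of vertices in a largest component of
$G$, and \emph{a.a.s.}\ for ``with probability tending to $1$ as $n\to\infty$''.

\begin{theorem}[\cite{ER}]
Fix $c>0$. A.a.s.\ $L_1(G_{n,\lceil cn\rceil})$ is $O(\log n)$ if $c<1/2$, and
is linear in $n$ if $c>1/2$.
\end{theorem}

The limiting proportion of vertices in the largest component tends to $0$ as $c$
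decreases to $1/2$, so the transition is continuous. It can be postponed by an
\emph{Achlioptas process}, in which a rule picks one of two random edges in each
step \cite{BF,SW}. Simulations by Achlioptas, D'Souza and Spencer \cite{ADS}
suggested that some rules even make $L_1$ jump from $o(n)$ to linear size within
$o(n)$ steps, a behaviour known as \emph{explosive percolation}. Riordan and
Warnke \cite{RW} proved that no Achlioptas process does this.

Panagiotou, Sp\"ohel, Steger and Thomas \cite{PSST} then introduced the
\emph{half-restricted process} and proved that it does percolate explosively.
Their argument is the only one we know of.\footnote{Our comparisons refer to the
arXiv version \cite{PSST}. We have not consulted the text of the journal version
\cite{PSSTj}.} To bound $L_1$ before the jump, they follow each large component
from its birth and compare the times between its growth steps with geometric
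random variables. These are controlled by a coupon collector lemma, proved with
negative association and a Chernoff bound, together with a linear bound on the
time of the jump, for which they refer to an argument of Riordan and Warnke. To
produce the giant component they expose the subsequent steps in two rounds, each
with its own stochastic domination and Chernoff bound.

\section{Our Results}

We reprove the theorem of \cite{PSST} without any of these tools. The process is
defined as follows. Fix $0<\beta<1$ and put $r:=\lfloor\beta n\rfloor$. Given a
graph on $[n]:=\{1,\dots,n\}$, list its vertices by increasing component size,
breaking ties by label. The first $r$ vertices of the list form the
\emph{restricted set}. The graph $\cR(0)$ has no edges. In step $T\ge1$ we choose,
uniformly and independently, an \emph{unrestricted vertex} from $[n]$ and a
\emph{restricted vertex} from the restricted set of $\cR(T-1)$. Joining them, if
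they are distinct and not yet adjacent, gives $\cR(T)$.

Let $\alpha_T$ be the largest size of a component of $\cR(T-1)$ that meets the
restricted set, and for $C>1$ let
$$
T_C:=\max\{T:\alpha_T<C\}.
$$
Non-integer times are rounded down, and $a\ll b$ means $a=o(b)$.

\begin{theorem}[Main Result; \cite{PSST}]\label{thm:main}
Fix $0<\beta<1$ and $\varepsilon>0$. If $K=K(n)$ and $C=C(n)$ satisfy
$(\ln n)^{1.02}\le K\le n$ and $1\ll C\ll\ln K$, then a.a.s.
\begin{itemize}
\item[(i)] $L_1(\cR(T_C))\le K$, and
\item[(ii)] $L_1(\cR(T_C+n/\ln C))\ge(1-\varepsilon)(1-\beta)n$.
\end{itemize}
\end{theorem}

For instance, the choice $K=(\ln n)^2$, $C=\sqrt{\ln\ln n}$ shows that $L_1$
passes from at most $(\ln n)^2$ to linear size in $o(n)$ steps.

For (i) we sum a rising factorial over all components. An exact identity shows
that, in expectation, each merger increases this sum by only a small factor.
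There are fewer than $n$ mergers, so we need no estimate of $T_C$, and we never
follow an individual component. For (ii) we count the steps that join two large
components in two ways. This bounds the expected waiting time for the giant
directly, with no division into rounds. The price is that our failure probability
in (ii) is $O(\ln C/\sqrt C)$, whereas the Chernoff bounds of \cite{PSST} give a
much smaller one.

The underlying picture is that of \cite{PSST}: until step $T_C$ components grow
in increments smaller than $C$, and afterwards large components are pushed into
the restricted set, where they start to merge. That components of size at least
$C$ can merge with each other at most $n/C$ times is a familiar observation; see
\cite{FL}, \cite[Section~2]{RW} and \cite{PSST}. Rising factorials are a classical
tool for P\'olya urns, and M\'ori \cite{Mori} used them to study the maximum degree
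of preferential attachment trees. With two factors, our sum is essentially the
susceptibility studied in \cite{SW}. What we add is the use of this sum for the
half-restricted process, and the double count in (ii).

\section{Proof of the Main Result}

Throughout, $n$ is so large that $r\ge1$ and $2\le C\le n/2$. A component, and
each of its vertices, is \emph{big} if the component has at least $C$ vertices,
and \emph{small} otherwise. Put
$$
s_T:=(\text{number of big vertices in }\cR(T-1))-(n-r).
$$
Big vertices stay big, so $s_T$ is non-decreasing. They also come last in the
list, so the restricted set used in step $T$ contains exactly $\max\{s_T,0\}$ of
them. Hence $T\le T_C$ if and only if $s_T\le0$, and this is decided before
step $T$.

A \emph{merger} is a step that joins two different components. There are fewer
than $n$ mergers in all. Each step $T\le T_C$ is a merger with conditional
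probability at least $1-C/n\ge1/2$, so $T_C$ is almost surely finite.

\begin{lemma}\label{lem:moment}
For every integer $k\ge1$ we have
$\E\big[L_1(\cR(T_C))^k\big]\le n\,(kC\e^{2C})^k$.
\end{lemma}

\begin{proof}
Let $f(x):=x(x+C)(x+2C)\cdots(x+(k-1)C)$. For $x>0$ this function is positive and
increasing, and $xf(x+C)=(x+kC)f(x)$. That is,
\begin{equation}\label{eq:identity}
x\,\big(f(x+C)-f(x)\big)=kC\,f(x).
\end{equation}
Let $\Phi_i$ be the sum of $f(|A|)$ over all components $A$ after $i$ mergers. If
fewer than $i$ mergers occur up to step $T_C$, take the sum in $\cR(T_C)$ instead.
Then $\Phi_0=nf(1)\le n(kC)^k$ and $\Phi_n\ge L_1(\cR(T_C))^k$.

Condition on the $(i+1)$st merger occurring in a given step $T\le T_C$, on all
earlier steps, and on the restricted vertex of step $T$. The component $B$ of this
vertex is small, and the unrestricted vertex is uniform on the $n-|B|\ge n/2$
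vertices outside $B$. It therefore lies in a given component $A\ne B$ with
probability at most $2|A|/n$, and in that case
$$
\Phi_{i+1}-\Phi_i=f(|A|+|B|)-f(|A|)-f(|B|)\le f(|A|+C)-f(|A|).
$$
By \eqref{eq:identity}, the conditional expectation of $\Phi_{i+1}-\Phi_i$ is at
most
$$
\sum_A\frac{2|A|}{n}\big(f(|A|+C)-f(|A|)\big)=\frac{2kC}{n}\,\Phi_i.
$$
If there is no $(i+1)$st merger up to step $T_C$, then $\Phi_{i+1}=\Phi_i$. Thus
$\E[\Phi_{i+1}]\le(1+2kC/n)\,\E[\Phi_i]$ for every $i\ge0$, and so
$\E[\Phi_n]\le\e^{2kC}\Phi_0\le n(kC\e^{2C})^k$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
For (i), take $k:=\lceil\ln n\rceil$. The hypotheses give $k\le2K^{1/1.02}$ and
$C\e^{2C}=K^{o(1)}$, so $kC\e^{2C}\le K/\e^2$ for large $n$. By
Lemma~\ref{lem:moment} and Markov's inequality,
$$
\Pr[L_1(\cR(T_C))>K]\le n\Big(\frac{kC\e^{2C}}{K}\Big)^k\le n\e^{-2k}\le\frac1n.
$$

For (ii), we may assume $\varepsilon<1$. Put $\delta:=\varepsilon(1-\beta)$. Call
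$T$ a \emph{waiting step} if $T>T_C$ and $L_1(\cR(T-1))<(1-\beta-\delta)n$. This
too is decided before step $T$. Let $N$ be the number of waiting steps. If (ii)
fails, then $N>n/\ln C$.

At the start of a waiting step there are more than $n-r\ge(1-\beta)n$ big
vertices. So whichever component $B$ contains the restricted vertex, at least
$\delta n$ big vertices lie outside $B$. If the unrestricted vertex is a big vertex
outside $B$, we call the waiting step an \emph{absorption} when $B$ is small and a
\emph{fusion} when $B$ is big. Let $X$ be the number of absorptions and $Y$ the
number of fusions.

Given the past, a waiting step $T$ is an absorption or a fusion with probability at
least $\delta$. It is a fusion with probability at least $\delta s_T/n$, because
$B$ is big with probability $s_T/r$. Summing over all $T$ gives
\begin{equation}\label{eq:means}
\E[X+Y]\ge\delta\,\E[N]
\qquad\text{and}\qquad
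\E[Y]\ge\frac{\delta}{n}\,\E\Big[\sum_{T\text{ waiting}}s_T\Big].
\end{equation}
We combine this with two deterministic bounds,
\begin{equation}\label{eq:counts}
Y\le\frac nC
\qquad\text{and}\qquad
\sum_{T\text{ waiting}}s_T\ge1+2+\dots+X\ge\frac{X^2}{2}.
\end{equation}
To see the first, note that the number of big components starts at $0$ and drops
by one in each fusion. It rises, by one, only when two small components merge into
a big one. That makes at least $C$ new vertices big, and so happens at most $n/C$
times. To see the second, note that $s_T\ge1$ for $T>T_C$ and that every absorption
makes at least one new vertex big. Hence $s_T\ge j$ if step $T$ is the $j$th
absorption.

The second inequality in \eqref{eq:means} and the bounds \eqref{eq:counts} give
$\E[X]^2\le\E[X^2]\le2n^2/(\delta C)$. The first inequality in \eqref{eq:means} now
yields
\begin{equation}\label{eq:wait}
\E[N]\le\frac1\delta\bigg(n\sqrt{\frac{2}{\delta C}}+\frac nC\bigg)
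\le\frac{3n}{\sqrt{\delta^3C}}.
\end{equation}
By Markov's inequality, (ii) fails with probability at most
$3\ln C/\sqrt{\delta^3C}=o(1)$.
\end{proof}

\begin{remark}
The same proof gives slightly more than (ii). First, by \eqref{eq:wait}, $\ln C$
may be replaced by any positive $D\ll\sqrt C$. This is anticipated in a comment in
the source file of \cite{PSST}.

Second, the factor $1-\varepsilon$ can be dropped. Put $\delta:=(1-\beta)/2$ and
call $T>T_C$ a waiting step if $L_1(\cR(T-1))\le(1-\beta)n$. We only have to check
that there are still $\delta n$ big vertices outside $B$, which is clear if
$|B|\le\delta n$. Suppose $|B|>\delta n$. Since $|B|\le n-r$ and $B$ meets the
restricted set, $B$ misses one of the last $n-r$ vertices of the list. The
component of that vertex is big and at least as large as $B$, as required.
\end{remark}

\end{document}
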